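\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Exact pair production of open strings\\[2mm]
in plane-wave backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{center}{\bf Abstract}\end{center}
\noindent
We compute the rate at which an electric field creates open strings between
parallel D-branes in a Ramond-Ramond plane wave of arbitrary smooth profile.
The branes extend along both light-cone directions, so no continuation from a
magnetic field is needed. In light-cone quantization of the Green-Schwarz
string, pairs are created if and only if the longitudinal electric fields on the
two branes differ. The rate equals the flat-space rate, exactly in $\alpha'$, in
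the field and in the curvature. This contradicts the conjecture that plane waves
forbid the effect. For the type IIA wave with 24 supersymmetries, the result
covers every constant condensate allowed on these branes, and we find the final
excitation spectrum for purely electric fields. We also show that the amplitude
behind the conjecture has infinitely many poles at fixed world-sheet mass.

\bigskip
\noindent
Keywords: open strings, plane waves, D-branes, Schwinger effect

\section{Introduction}

Through the AdS/CFT correspondence \cite{M}, strings in curved space describe
nonperturbative effects in gauge theory. One such effect is the decay of an
electric field into charged pairs \cite{Schwinger}, for which Semenoff and
Zarembo gave a holographic description \cite{SZ}. This raises the question of
how strings themselves are created in pairs on a curved background.

\medskip

In flat space the rate was found by Burgess for weak fields \cite{Burgess} and
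by Bachas and Porrati for all subcritical fields \cite{BP}. It has since been
extended to more general fluxes on D-branes (see \cite{Lu} and references
therein) and to the locally flat Misner space \cite{HNP}.

\medskip

Plane waves are the natural next step. Sakaguchi, Shin and Yoshida \cite{SSY}
studied instantonic D-branes in a type IIA plane wave and continued a transverse
magnetic condensate to imaginary values. They found no pole in the D2-brane
amplitude, concluded that no pairs are produced, and conjectured the same for
general plane waves. Magnetic condensates in the type IIB wave \cite{Mattik} and
null electric fields \cite{DP} have also been studied. We know of no computation
of an open-string production rate in a Ramond-Ramond (RR) plane wave.

\medskip

Here we compute that rate, using Lorentzian branes and real electric fields. Let
two parallel D$p$-branes, a distance $y$ apart, carry the fields
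$F_{+-}=E_1,E_2$, with $-1<E_1\le E_2<1$ in units $2\pi\alpha'=1$. Define
\begin{equation}
\Delta E=E_2-E_1\,,\qquad E_r=\tanh\chi_r\,,\qquad
\pi\epsilon=\chi_2-\chi_1\,.
\label{eps}
\end{equation}
Without magnetic fields, the number of pairs created per unit world volume is
\begin{equation}
\mathcal N=\frac{8\Delta E}{\pi}
\Big(\frac{\epsilon}{4\pi}\Big)^{\frac{p-1}{2}}
\e^{-y^2/\epsilon}\prod_{n=1}^\infty\coth^8\frac{\pi n}{\epsilon}
\label{main}
\end{equation}
in every smooth RR plane wave of type IIA or IIB theory. This is the flat-space
value, and the equality with flat space persists when magnetic and null fields
are added. In particular, pairs are produced in the background of \cite{SSY},
with no threshold in $\Delta E$. The wave does change the state of the created
strings, and we compute that change as well.

\medskip

We work with probe branes, at lowest order in the string coupling, in light-cone
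quantization. Two ideas are borrowed from flat space. One is that light-front
pair creation takes place when the kinetic momentum $p^+$ passes through zero
\cite{TTW,Ilderton}. The other is the treatment of the zero modes of a charged
string by Berkooz and Pioline \cite{BePi}. Our result also has an analogue in
QED, where an electromagnetic wave running along a constant electric field
leaves the rate unchanged \cite{NN}. The new steps are the reduction of the
charged superstring in a curved RR background to a single equation in $p^+$, and
the solution of its connection problem at $p^+=0$.

\medskip

Section 2 describes the backgrounds and the allowed condensates. Section 3
derives the wave equation of the charged string. In section 4 we obtain the rate
and the final spectrum. Section 5 checks the rate against the annulus amplitude,
and section 6 discusses the scope of the result. Appendix A locates the poles of
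the amplitude of \cite{SSY}.

\section{Setup}

\subsubsection*{Plane-wave backgrounds}

We consider type II solutions with constant dilaton and no NS-NS flux,
\begin{equation}
ds^2=-2dx^+dx^--A\,(dx^+)^2+dx^Idx^I\,,\qquad A=A_{IJ}(x^+)\,x^Ix^J\,,
\label{metric}
\end{equation}
where $I,J=1,\dots,8$. The sum of the RR field strengths and their duals is
$G=dx^+\wedge\omega(x^+)$, where $\omega$ has only transverse legs. The profiles
are smooth in $x^+$, and no supersymmetry is assumed. Our main example is the
IIA wave \cite{SY,HS},
\begin{equation}
A=\frac{\mu^2}{9}\sum_{I=1}^4(x^I)^2+\frac{\mu^2}{36}\sum_{I=5}^8(x^I)^2\,,
\qquad G_{+123}=\mu\,,\qquad G_{+4}=-\frac{\mu}{3}\,,
\label{IIA}
\end{equation}
with $\mu>0$.

\subsubsection*{D-branes with condensates}

The branes span $x^\pm$ and $p-1$ of the transverse coordinates, denoted $x^i$.
They sit at fixed values of the others. Each carries a gauge field
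\begin{equation}
\mathcal A=-E\,x^-dx^++\tfrac12B_{ij}\,x^idx^j+C(x^+,x^i)\,dx^+\,.
\label{gaugefield}
\end{equation}
Here $E$ and $B_{ij}$ are constant, $|E|<1$, and $C$ is a polynomial of degree
at most two in $x^i$ with smooth coefficients. All three may differ between the
branes.

\medskip

Let us check the Born-Infeld and Wess-Zumino equations. Since $F_{-i}=0$, the
matrix $g+F$ is block triangular after a reordering, and its determinant is the
constant $-(1-E^2)\det(1+B)$. The $++$, $+i$ and $i+$ components of its inverse
vanish, and the $+-$, $-+$ and $ij$ components are constant. The mixed
components are
\[
(g+F)^{-1\,i-}=-\frac{[(1+B)^{-1}]^{ij}F_{+j}}{1+E}\,,\qquad
(g+F)^{-1\,-i}=\frac{[(1-B)^{-1}]^{ij}F_{+j}}{1-E}\,.
\]
The Born-Infeld force on the brane is proportional to the $++$ component and
vanishes. The Wess-Zumino force vanishes because $G\wedge\e^F$ has no $dx^-$
leg. For the same reason only the variation of $\mathcal A_-$ has a source. The
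one remaining equation is
\begin{equation}
[(1-B^2)^{-1}]^{ij}\,\partial_i\partial_jC=J(x^+)\,,
\label{poisson}
\end{equation}
where $J$ is proportional to the $p$-form part of the pullback of
$G\wedge\e^F$. A quadratic $C$ always solves it. Thus every choice of $E$, $B$
and position is allowed.

\subsubsection*{Constant condensates in the IIA wave}

In the wave (\ref{IIA}), the family (\ref{gaugefield}) contains every constant
subcritical field strength that solves the brane equations. To prove this we
must exclude $f_i\equiv F_{-i}\neq0$.

\medskip

A shift of $x^-$ proportional to $x^+$ removes the constant part of $A$ on the
brane and leaves $f_i$ unchanged. Then $A$ is a positive definite quadratic form
in $x^i$. Put $M=\eta+F$ and $\zeta=(M^{-1})^{++}$. The cofactor formula gives
\begin{equation}
\zeta\,\det M=\det(1+B)\;f^T(1-B^2)^{-1}f\,,
\end{equation}
so $f\ne0$ implies $\zeta\neq0$. Since $g+F$ differs from $M$ by a matrix of
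rank one, the antisymmetric part of $\sqrt{-\det(g+F)}\,(g+F)^{-1}$ is a
constant multiple of
\begin{equation}
D^{\alpha\beta}=\sqrt{1-\zeta A}\;\Theta^{\alpha\beta}
+\frac{A}{\sqrt{1-\zeta A}}\;\Xi^{\alpha\beta}\,,\qquad
\Theta=-(1-F^2)^{-1}F\,.
\end{equation}
Here $\Xi$ is constant and indices are raised with $\eta$. The gauge-field
equation says that $\partial_iA\;dD^{i\beta}/dA$ equals a constant Wess-Zumino
source. Setting $x^i=0$ shows that the source is zero. The gradients of $A$ on a
level set $A>0$ span all the $x^i$ directions, so $D^{i\beta}$ does not depend
on $A$.

\medskip

For $\zeta\ne0$ the functions $1$, $\sqrt{1-\zeta A}$ and $A/\sqrt{1-\zeta A}$
are linearly independent. Hence $\Theta^{i\beta}=0$. As $\Theta$ and $F$ have
the same kernel, $F_{i\beta}=0$, which contradicts $f\neq0$. Therefore
$F_{-i}=0$.

\subsubsection*{The Green-Schwarz action}

With $\Gamma^+\theta=0$, the action on these backgrounds is quadratic in the
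fermions \cite{MT,RT,HS}. We take the conformal gauge but do not yet fix $X^+$.
Let $\partial_\pm=\partial_\tau\pm\partial_\sigma$, and introduce the $SO(8)$
spinors $\psi^1\propto\sqrt{\partial_-X^+}\,\theta^1$ and
$\psi^2\propto\sqrt{\partial_+X^+}\,\theta^2$. Then
\begin{align}
S=\int\! d\tau\!\int_0^\pi\! d\sigma\,\Big[
&-\dot X^+\dot X^-+X'^+X'^-+\tfrac12\partial_+X^I\partial_-X^I
+\tfrac i2\psi^1\partial_+\psi^1+\tfrac i2\psi^2\partial_-\psi^2\notag\\
&-\tfrac12\rho^2A-i\rho\,\psi^2\Pi\psi^1\Big]
+\int\! d\tau\,\big[\mathcal A_\mu\dot X^\mu\big]_0^\pi\,,
\label{action}
\end{align}
where $\rho^2=\partial_+X^+\partial_-X^+$. The ends $\sigma=0$ and $\sigma=\pi$
lie on the first and second brane. The real matrix $\Pi(X^+)$ is linear in the
RR fields. For the wave (\ref{IIA}), in the conventions of \cite{HS},
\begin{equation}
\Pi=\frac{\mu}{4}\Big(\gamma^{123}+\frac13\gamma^4\Big)\,.
\label{Pi}
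\end{equation}

\section{Open strings with condensates}

In this section we fix the light-cone gauge in the presence of the electric
fields and derive the equation obeyed by the string wave function.

\subsubsection*{Boundary conditions}

The field $X^-$ enters (\ref{action}) linearly. Its variation gives
\begin{equation}
\partial_+\partial_-X^+=0\,,\qquad X'^+=E_r\dot X^+\quad\text{on brane }r\,.
\label{Xplus}
\end{equation}
The wave does not appear here. The conserved charge for translations of $x^-$ is
\begin{equation}
Q=\int_0^\pi\! d\sigma\,\dot X^+-\big[EX^+\big]_0^\pi\,.
\label{Q}
\end{equation}

\medskip

As usual, $\theta^1$ and $\theta^2$ are glued by the spinor lift of the Lorentz
transformation that glues the bosons. When $F_{-i}=0$, this transformation is a
product of a boost in the $x^\pm$ plane, a transverse orthogonal map and a null
rotation. The null rotation acts trivially when $\Gamma^+\theta=0$. The boost
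gives a factor $\e^{-\chi_r}$, so $\theta^2=\e^{-\chi_r}\Omega_r\theta^1$ with
$\Omega_r$ orthogonal. By (\ref{Xplus}),
$\partial_+X^+=\e^{2\chi_r}\partial_-X^+$ at the boundary, and hence
\begin{equation}
\psi^2=\Omega_r\psi^1\quad\text{on brane }r\,.
\label{glue}
\end{equation}
The matrix $\Omega_r$ depends only on the orientation and on $B$, as in flat
space \cite{GG}.

\subsubsection*{Equal electric fields}

If $E_1=E_2=E$, then $Q=\int d\sigma\,(\dot X^+-EX'^+)$. A future-directed
string has $\dot X^+\geq|X'^+|$, and $|E|<1$. Thus $Q>0$ on the one-string
states of either orientation, while $Q=0$ in the vacuum. Conservation of $Q$
forbids pair creation. This is Gibbons' argument for fields in a plane wave
\cite{Gibbons}. It fails for $E_1\ne E_2$, since $Q$ then takes both signs. From
now on $\epsilon>0$.

\subsubsection*{The light-cone gauge for unequal fields}

Put $\xi=\chi_1+\epsilon\sigma$. The general solution of (\ref{Xplus}) is
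\[
\partial_\pm X^+=\e^{\epsilon\tau\pm\xi}f(\tau\pm\sigma)\,,
\]
where $f$ has period $2\pi$. As in any light-cone gauge, we consider strings for
which $f$ has no zero. Choose a constant $a_0$ with the sign of $f$ and define
$\tilde s(s)$ by
\[
a_0\,\e^{\epsilon\tilde s}
=\epsilon\int_{-\infty}^{s}\!ds'\,\e^{\epsilon s'}f(s')\,.
\]
This function is increasing and obeys $\tilde s(s+2\pi)=\tilde s(s)+2\pi$.
Applied to $s=\tau\pm\sigma$, it is a conformal map of the strip which replaces
$f$ by $a_0$. In phase space, with $P^\pm\equiv-P_\mp$, the gauge is
\begin{equation}
X^+=u+\frac a\epsilon\cosh\xi\,,\qquad P^+=a\cosh\xi\,,
\label{gauge}
\end{equation}
where $u$ and $a$ are independent of $\sigma$. On shell,
$a=a_0\e^{\epsilon\tau}$ and $Q=-\Delta E\,u$. The variable $a$ is proportional
to the kinetic momentum $p^+=\int d\sigma P^+$. Moreover
$\rho^2=(P^+)^2-(X'^+)^2=a^2$, and we take $\rho=a$.

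\medskip

Now insert (\ref{gauge}) into the first-order form of (\ref{action}). Up to a
total derivative, the longitudinal kinetic terms become
\begin{equation}
\int_0^\pi\! d\sigma\,(\dot P^+X^--P^-\dot X^+)+\big[(C-EX^-)\dot X^+\big]_0^\pi
=-\frac b\epsilon\,\dot a-\Delta E\,v\,\dot u\,.
\label{sympl}
\end{equation}
We have integrated by parts in $\sigma$, used $E=\tanh\xi$ at the ends, and
defined
\begin{align}
b&=\int_0^\pi\! d\sigma\,(P^-\cosh\xi+X'^-\sinh\xi)-\big[C\cosh\xi\big]_0^\pi\,,
\notag\\
\Delta E\,v&=\int_0^\pi\! d\sigma\,P^-+\big[EX^--C\big]_0^\pi\,.
\label{bv}
\end{align}
The part of $X^-$ carried by these two variables is
\begin{equation}
X^-=v-\frac{b}{\pi\epsilon}\cosh\xi+\cdots\,.
\label{Xminus}
\end{equation}

\medskip

The Virasoro constraints contain $X^-$ and $P^-$ only through
$a\,\e^{\pm\xi}(P^-\pm X'^-)$. Their nonzero modes determine the remaining parts
of $X^-$ and $P^-$, which do not appear in (\ref{sympl}). As in \cite{MeTo}, we
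keep the zero mode as a constraint. It is the canonical Hamiltonian of
(\ref{action}), and reads
\begin{equation}
-ab+H(a)=0\,,\qquad H(a)=H_0+a\,V(a)\,,
\label{constraint}
\end{equation}
with
\begin{align}
H_0&=\frac12\int_0^\pi\! d\sigma\,
\big(P_I^2+X_I'^2-i\psi^1\psi^{1\prime}+i\psi^2\psi^{2\prime}\big)\,,\notag\\
V(a)&=\int_0^\pi\! d\sigma\,\Big(\frac a2\,A+i\psi^2\Pi\psi^1\Big)
-\big[C\cosh\xi\big]_0^\pi\,.
\label{V}
\end{align}
The profiles in $V$ are evaluated on (\ref{gauge}). Thus $V$ is Hermitian, at
most quadratic in the transverse fields, and smooth at $a=0$.

\subsubsection*{The wave equation}

By (\ref{sympl}), $b=i\epsilon\,\partial_a$ in the quantum theory. The
constraint becomes
\begin{equation}
i\epsilon\,a\,\partial_a\Phi=\big(H_0+a\,V(a)\big)\Phi\,,
\label{wave}
\end{equation}
where $\Phi(a)$ lies in the transverse Hilbert space and has constant norm on
each side of $a=0$. The space-time field is $\Psi=|a|^{h-1}\Phi$, with the usual
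light-cone weights $h=\frac12$ for bosons and $h=1$ for fermions.

\medskip

The constraint does not contain $v$, so $u$ labels independent modes. By
(\ref{sympl}), there are $\Delta E/2\pi$ modes per unit area of the $(u,v)$
plane.

\medskip

The operator $H_0$ is the transverse Hamiltonian in flat space. We take its
ordering constant from the covariant flat-space theory, where the superstring
levels have no $\epsilon$-dependent shift \cite{BP,BePi}. For $B=0$,
\begin{equation}
H_0=\frac{\mathbf k^2+y^2}{2\pi}+N_{\rm osc}\,,
\label{H0}
\end{equation}
where $\mathbf k$ is the momentum along $x^i$ and $N_{\rm osc}$ is the level. An
ordering constant in $V$ changes only the phase of $\Phi$ and will drop out.

\section{Pair production of open strings}

\subsection{The rate in a general plane wave}

We regulate the world-sheet theory by keeping finitely many normal modes of
$H_0$, including all zero modes. The cutoff is removed at the end.

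\subsubsection*{Solutions near $a=0$}

Let $\lambda=H_0/\epsilon$. For $\pm a>0$ write
\begin{equation}
\Phi(a)=|a|^{-i\lambda}\,Y(a)\,\phi_\pm\,,
\label{ansatz}
\end{equation}
with constant vectors $\phi_\pm$. Equation (\ref{wave}) holds if
\begin{equation}
i\epsilon\,\partial_aY=\widetilde V(a)\,Y\,,\qquad
\widetilde V(a)=|a|^{i\lambda}\,V(a)\,|a|^{-i\lambda}\,.
\label{Y}
\end{equation}
The Hermitian Grassmann-even polynomials of degree at most two in the retained
variables form a finite-dimensional Lie algebra. It contains $H_0$ and $V(a)$.
It generates a Lie group $\mathcal G$, built from the Heisenberg, metaplectic
and spin groups, which acts unitarily on the transverse Hilbert space. We read
(\ref{Y}) as an ordinary differential equation on $\mathcal G$.

\medskip

The flow of $H_0$ rotates the oscillators and moves the free coordinates
linearly in time. Over the time $\epsilon^{-1}\ln|a|$, each canonical variable
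therefore grows at most like $\ln|a|$. It follows that the coefficients of
$\widetilde V(a)$ are $O(\ln^2|a|)$, which is integrable at $a=0$. Hence
(\ref{Y}) has a unique solution in $\mathcal G$ with
\begin{equation}
Y(a)=1+O(|a|\ln^2|a|)\qquad(a\to0)\,.
\label{Yest}
\end{equation}
It extends to all $a$, since the corresponding Heisenberg equations are linear.
As $Y(a)$ is unitary, every solution of (\ref{wave}) has the form
(\ref{ansatz}). We have not assumed that the wave is weak.

\subsubsection*{The incoming vacuum}

Strings can arrive from two regions. By (\ref{gauge}), $a\to-\infty$ is the
region $X^+\to-\infty$. By (\ref{Xminus}), $b\to+\infty$ is the region
$X^-\to-\infty$. Following \cite{TTW}, we define the incoming vacuum as the
state in which nothing arrives from either.

\medskip

The amplitude arriving from the second region is the large-$b$ tail of the
Fourier transform of $\Psi$ near $a=0$. To compute it, take $\phi_\pm$ to be
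Schwartz vectors. These are dense, and $\mathcal G$ acts smoothly on them. With
$s=h-i\lambda$, equations (\ref{ansatz})--(\ref{Yest}) give
\[
\Psi=|a|^{s-1}\phi_\pm+R\,,\qquad
\|R\|=O(|a|^{h}\ln^2|a|)\,,\qquad
\|\partial_aR\|=O(|a|^{h-1}\ln^2|a|)\,.
\]
Let $\varrho(a)$ be a smooth function of compact support, equal to one near
$a=0$. Then $\varrho R$ is continuous and has an integrable derivative. By the
Riemann-Lebesgue lemma its Fourier transform is $o(b^{-1})$. Transforming the
leading power, we obtain for $b\to+\infty$
\begin{equation}
\int\! da\,\e^{iab/\epsilon}\varrho\,\Psi
=\Gamma(s)\Big(\frac\epsilon b\Big)^{s}\e^{i\pi s/2}
\big(\phi_++\e^{-i\pi h}\e^{-\pi\lambda}\phi_-\big)+o(b^{-1})\,.
\label{tail}
\end{equation}
The first term has size $b^{-h}$ and dominates. Since $\Gamma(s)$ has no zero,
the incoming amplitude is proportional to the combination in parentheses. This
combination does not involve $V$.

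\medskip

We now quantize the free string field. Modes with $p^+>0$ annihilate strings,
and modes with $p^+<0$ create strings of the opposite orientation. Thus
$\phi_+\to c$ and $\phi_-\to d^\dagger$, with canonical (anti)commutators.
Evolution on either half-line is unitary and does not mix creation with
annihilation operators. The two conditions on the incoming vacuum are therefore
\begin{equation}
d\,|{\rm in}\rangle=0\,,\qquad
\big(c+\e^{-i\pi h}\e^{-\pi\lambda}d^\dagger\big)|{\rm in}\rangle=0\,.
\label{in}
\end{equation}
In an eigenbasis of $\lambda$, these describe a product of two-mode squeezed
states. For either statistics,
\begin{equation}
\langle c^\dagger c\rangle=\e^{-2\pi\lambda}\langle dd^\dagger\rangle
=\e^{-2\pi\lambda}\,.
\end{equation}
A mode stays empty with probability $(1+\e^{-2\pi\lambda})^{-1}$ for a boson and
$1-\e^{-2\pi\lambda}$ for a fermion. At any $a>0$, the one-body density matrix
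of the created strings is
\begin{equation}
N(a)=W(a)\,\e^{-2\pi H_0/\epsilon}\,W(a)^\dagger\,,\qquad
W(a)=a^{-i\lambda}\,Y(a)\,a^{i\lambda}\,.
\label{N}
\end{equation}
The whole effect of the wave is the unitary operator $W(a)$. By (\ref{Yest}) and
the growth bound on the flow of $H_0$, we have $W=1+O(a\ln^4a)$ in $\mathcal G$.

\subsubsection*{The production rate}

Since the branes are infinite, we need traces per unit volume of the $x^i$. Let
$\tr$ denote this trace in flat space. The Weyl symbol of a function of $H_0$
does not depend on the position zero modes, which are guiding centers in
magnetized planes. Its density is the integral of the symbol over the other
bosonic variables, traced over the fermions.

\medskip

Conjugation by $W(a)$ composes the symbol with an affine canonical map and
preserves the fermionic trace. It therefore multiplies the density by a Jacobian
that is the same for all functions of $H_0$. This Jacobian describes the
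focusing of strings that already exist. It tends to one as $a\to0^+$, where the
strings appear, so the density at production is given by $\tr$.

\medskip

Multiplying by the number $\Delta E/2\pi$ of modes per unit area, we find the
number of pairs $\mathcal N$ and the vacuum decay rate $w$ per unit world
volume:
\begin{align}
\mathcal N&=\frac{\Delta E}{2\pi}\,\tr\e^{-2\pi H_0/\epsilon}\,,
\label{Ngen}\\
w&=\frac{\Delta E}{2\pi}\Big[\tr_{\rm B}\ln\big(1+\e^{-2\pi H_0/\epsilon}\big)
-\tr_{\rm F}\ln\big(1-\e^{-2\pi H_0/\epsilon}\big)\Big]\,.
\label{wgen}
\end{align}
The subscripts refer to space-time bosons and fermions. At every value of the
cutoff, these expressions are independent of $A$, $\Pi$ and $C$. Removing the
cutoff turns them into the full flat-space traces.

\medskip

Together with the case $E_1=E_2$ of section 3, this gives our main result.
\emph{In every background (\ref{metric}), parallel branes with the condensates
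(\ref{gaugefield}) create pairs of open strings if and only if $E_1\neq E_2$.
The rates are (\ref{Ngen}) and (\ref{wgen}), and equal those of flat space with
the same $E_r$, $B$ and $y$.} By section 2, this includes all constant
subcritical condensates on such branes in the IIA wave.

\subsection{Examples}

\subsubsection*{Branes without magnetic fields}

For $B=0$ we use (\ref{H0}). The levels are counted by
$16\prod_n\big(\frac{1+q^n}{1-q^n}\big)^8$, and half of the states at each level
are bosons. Doing the Gaussian integral over $\mathbf k$,
\begin{equation}
\tr_{\rm B}\e^{-2\pi tH_0}=\tr_{\rm F}\e^{-2\pi tH_0}
=\frac{8\,\e^{-ty^2}}{(4\pi t)^{(p-1)/2}}\prod_{n=1}^\infty\coth^8(\pi nt)\,.
\end{equation}
Setting $t=1/\epsilon$ gives (\ref{main}). In (\ref{wgen}) the even powers
cancel, leaving
\begin{equation}
w=\frac{8\Delta E}{\pi}\sum_{\ell=1,3,\dots}\frac1\ell
\Big(\frac{\epsilon}{4\pi\ell}\Big)^{\frac{p-1}{2}}\e^{-\ell y^2/\epsilon}
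\prod_{n=1}^\infty\coth^8\frac{\pi n\ell}{\epsilon}\,.
\label{w}
\end{equation}
For weak fields and $p=3$, equation (\ref{main}) reduces to
$16\,(\Delta E)^2\e^{-\pi y^2/\Delta E}/8\pi^3$. This is the field-theory result
for sixteen states of mass $y$.

\subsubsection*{The created strings in the IIA wave}

Next we compute the effect of $W(a)$ in the wave (\ref{IIA}). Take two branes at
the origin with $B=C=0$. Let their transverse Neumann directions be one of the
sets
\begin{align}
&{\rm D}2:\ (1)\,,\qquad {\rm D}4:\ (1,2,4),\ (4,5,6)\,,\notag\\
&{\rm D}6:\ (1,2,3,5,6),\ (1,5,6,7,8)\,,\qquad {\rm D}8:\ (1,2,4,5,6,7,8)\,.
\label{list}
\end{align}
These branes are half-BPS at zero field \cite{HS}, and the source in
(\ref{poisson}) vanishes for each of them. Put $a=\e^{\epsilon\tau}$. By
(\ref{N}), the created strings start at $\tau\to-\infty$ in a Gibbs state of
$H_0$ at temperature $\epsilon/2\pi$. They then evolve with $H(a)$.

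\medskip

For a mode with number $n\ge1$ and mass parameter $\nu=\mu/3$ or $\mu/6$, define
$\kappa=n/\epsilon$ and $z=\nu a/\epsilon$. A bosonic mode obeys
\begin{equation}
\ddot x_n+(n^2+\nu^2\e^{2\epsilon\tau})\,x_n=0\,.
\end{equation}
This is the mode equation of a massive field in the Milne universe \cite{BD}.
The solution that starts as $\e^{-in\tau}$ is $J_{-i\kappa}(z)$. For large $z$,
\[
J_{-i\kappa}(z)\simeq\frac{1}{\sqrt{2\pi z}}
\Big(\e^{\pi\kappa/2}\,\e^{-i(z-\pi/4)}+\e^{-\pi\kappa/2}\,\e^{i(z-\pi/4)}\Big)\,.
\]
The world-sheet Bogoliubov coefficients thus obey
$|\beta/\alpha|=\e^{-\pi\kappa}$. With $|\alpha|^2-|\beta|^2=1$, this gives
$|\alpha|^2+|\beta|^2=\coth\pi\kappa$.

\medskip

For the fermions, $\Omega_1=\Omega_2=\Omega$ is, up to sign, the product of the
$\gamma^i$ along the directions (\ref{list}). In each case both terms of
$K=\Omega^T\Pi$ are products of two or six distinct gamma matrices. Hence $K$ is
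antisymmetric. From (\ref{Pi}),
$K^TK=(\frac{\mu}{12}-\frac\mu4\gamma^{1234})^2$, so the eigenvalues of $K$ are
$\pm i\mu/3$ and $\pm i\mu/6$.

\medskip

Define a periodic field by $\psi(\sigma)=\psi^1(\sigma)$ and
$\psi(-\sigma)=\Omega^T\psi^2(\sigma)$. Because $K^T=-K$, the equations
$\partial_+\psi^1=-a\Pi^T\psi^2$ and $\partial_-\psi^2=a\Pi\psi^1$ combine into
$\partial_+\psi(\sigma)=aK\psi(-\sigma)$. On the eigenspace $K=-i\nu$, the
Fourier modes obey
\begin{equation}
i\dot\psi_n=n\psi_n+\nu a\,\psi_{-n}\,,\qquad
i\dot\psi_{-n}=-n\psi_{-n}+\nu a\,\psi_n\,.
\end{equation}
The eigenspace $K=i\nu$ gives the Hermitian conjugate equations. The solution
that starts with positive frequency is
\[
\psi_n=\sqrt z\,J_{-\frac12-i\kappa}(z)\,,\qquad
\psi_{-n}=-i\sqrt z\,J_{\frac12-i\kappa}(z)\,.
\]
For large $z$ it gives
$\psi_n\pm\psi_{-n}\simeq\sqrt{2/\pi}\;\e^{\pm\pi\kappa/2}\,\e^{\mp iz}$. Again
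$|\beta/\alpha|=\e^{-\pi\kappa}$. Now $|\alpha|^2+|\beta|^2=1$, so
$|\alpha|^2-|\beta|^2=\tanh\pi\kappa$.

\medskip

In the initial Gibbs state, the occupation numbers obey
$1+2n_{\rm b}=\coth\pi\kappa$ and $1-2n_{\rm f}=\tanh\pi\kappa$. Products of two
annihilation operators have zero mean in this state. The Bogoliubov
transformation therefore multiplies these two quantities by
$|\alpha|^2+|\beta|^2$ and $|\alpha|^2-|\beta|^2$, respectively. The final mean
occupation of each oscillator, per created string, is
\begin{equation}
\bar n_{\rm b}=\frac{1}{2\sinh^2(\pi n/\epsilon)}\,,\qquad
\bar n_{\rm f}=\frac{1}{2\cosh^2(\pi n/\epsilon)}\,.
\label{spectrum}
\end{equation}
These numbers refer to the member of the pair that travels to $X^+\to+\infty$.
They are the same for every $\mu>0$, and differ from the flat-space values
$(\e^{2\pi n/\epsilon}\mp1)^{-1}$. For $n\gg\epsilon$ they are twice as large.
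The late-time limit and the limit $\mu\to0$ thus do not commute.

\section{Comparison with the annulus amplitude}

The light-cone gauge degenerates at $a=0$, which is where the pairs appear. It
is therefore useful to check the result in a covariant gauge. The following
check holds order by order in the wave and was not used above.

\medskip

In flat space with $B=0$, the one-loop effective Lagrangian is \cite{BP,GG}
\begin{equation}
\mathcal L=\frac{\Delta E}{2\pi}\int_0^\infty\frac{dt}{t}\,
\frac{\e^{-ty^2}}{(4\pi t)^{(p-1)/2}}\,
\frac{\theta_1^4(\epsilon t/2\,|\,it)}{\eta^9(it)\,\theta_1(\epsilon t\,|\,it)}\,,
\label{annulus}
\end{equation}
where the contour passes above the points $t=\ell/\epsilon$, $\ell=1,2,\dots$.
Along the contour, the only zero modes of $X^\pm$ are constants $x_0^\pm$.

\medskip

Now treat $A$, $G$ and $C$ as insertions of vertex operators, and expand their
profiles about $x_0^+$. The unperturbed configuration is invariant under boosts
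of $X^\pm-x_0^\pm$, because $F_{+-}$ and $F_{ij}$ are. The $j$-th Taylor
coefficients of $A$, $G$ and $C$ multiply operators of boost weight $j+2$, $j+1$
and $j+1$. Any product of these has positive weight, so its expectation value
vanishes. The integrand of (\ref{annulus}) thus receives no correction at any
order. This is the standard argument for the absence of vacuum polarization in
plane waves \cite{Deser,HoSt}, applied around a nonzero electric field.

\medskip

At $t=\ell/\epsilon$, the quotient of theta and eta functions in (\ref{annulus})
is regular for even $\ell$. For odd $\ell$ it has a simple pole with residue
\[
-\frac{8}{\pi\epsilon}\prod_{n=1}^\infty\coth^8\frac{\pi n\ell}{\epsilon}\,.
\]
Each pole of the integrand contributes $-i\pi$ times its residue. Summing them,
$2\,{\rm Im}\,\mathcal L$ agrees with (\ref{w}) term by term.

\section{Conclusion and Discussion}

A smooth RR plane wave neither forbids nor suppresses the creation of open
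strings by a longitudinal electric field. Every coupling of the wave to the
string carries a factor of $p^+$, and pairs are created where $p^+$ vanishes.
This also shows why the trapping picture of \cite{SSY} does not apply. The
harmonic potential acts transversely, while the pair separates along $x^\pm$.
The wave affects only the later evolution, which in the IIA example leads to the
spectrum (\ref{spectrum}).

\medskip

The derivation uses light-cone quantization, with the flat-space ordering
constant and the definition of the incoming vacuum as inputs. We have not
treated back-reaction, NS-NS flux, singular profiles, or branes that do not span
$x^\pm$. Singular profiles are of particular interest, since the estimate
(\ref{Yest}) can fail for them.

\medskip

The rate in AdS itself remains open. However, the field considered here survives
the Penrose limit. Let $t$ be global time and $\vartheta$ the angle along a
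great circle of radius $R$. With $t=\mu x^++x^-/2\mu R^2$ and
$\vartheta=\mu x^+-x^-/2\mu R^2$, the field $ER^2d\vartheta\wedge dt$ equals
$E\,dx^+\wedge dx^-$. Equation (\ref{wave}) may therefore serve as the starting
point for an expansion in $1/R^2$.

\appendix

\section*{Appendix}

\section{Poles of the instantonic D2-brane amplitude}

We show that the amplitude of \cite{SSY} has infinitely many poles when it is
treated as in that paper, with the world-sheet mass $m>0$ held fixed.

\subsection{The closed-string channel}

Let $q=\e^{-2\pi t}$ and $\phi>0$. For $n\geq0$ define
\[
\omega_n=\sqrt{n^2+\frac{m^2}{9}}\,,\qquad
\omega'_n=\sqrt{n^2+\frac{m^2}{36}}\,,\qquad
P_\phi(\omega)=(1-\e^{\phi}q^\omega)(1-\e^{-\phi}q^\omega)\,.
\]
After the replacement $\phi\to i\phi$, the D2-brane amplitude in section 4.2 of
\cite{SSY} is
\begin{equation}
\tilde{\mathcal A}=
\frac{P_{\phi/2}(\omega_0)P_{\phi/2}(\omega_0')}
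{(1-q^{\omega_0})(1-q^{\omega_0'})^2(1-c\,q^{\omega_0})}
\prod_{n=1}^\infty
\frac{P_{\phi/2}(\omega_n)^2P_{\phi/2}(\omega_n')^2}
{(1-q^{\omega_n})^2(1-q^{\omega_n'})^4P_\phi(\omega_n)}\,,
\end{equation}
where $c$ does not depend on $t$. The numerator and the denominator converge
absolutely and locally uniformly for ${\rm Re}\,t>0$ and all complex $\phi$.
Both are holomorphic, so the continuation in $\phi$ is unambiguous.

\medskip

The denominator vanishes at $t=\phi/2\pi\omega_n$ for each $n\ge1$. The
numerator vanishes there only if $2\omega'_k=\omega_n$ or $2\omega_k=\omega_n$
for some $k\ge0$. Since $2\omega'_k=\omega_{2k}$, the first condition requires
even $n$. The second is $(n-2k)(n+2k)=m^2/3$, which requires $m^2/3$ to be an
integer and $n\le m^2/3$. Hence there is a pole at
\begin{equation}
t'\equiv\frac1t=\frac{2\pi}{\phi}\sqrt{n^2+\frac{m^2}{9}}
\label{poles}
\end{equation}
for every odd $n>m^2/3$. If $m^2/3$ is not an integer, there is one for every
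odd $n$. As $m\to0$, these poles move continuously to the flat-space positions
$2\pi n/\phi$.

\subsection{The open-string channel}

Appendix A of \cite{SSY} examines the denominator factor
\begin{equation}
1-\exp\Big[-\sqrt{(2\pi m/3)^2-\phi^2t'^2}\,\Big]\,,
\end{equation}
and shows that its zero at $t'=2\pi m/3\phi$ is cancelled by the numerator. But
the factor also vanishes when the square root equals $\pm2\pi in$ with $n\ge1$,
that is, at the points (\ref{poles}). They are missed in \cite{SSY} because the
radicand is required there to be nonnegative. At fixed $m$ and $\phi>0$, that
requirement cannot hold on the whole range $0<t'<\infty$.

\medskip

We do not extract a rate from these poles. The branes are instantonic, and the
condensate is an imaginary magnetic field. The poles also depend on what is held
fixed: at fixed real $mt$, they can occur only for $\phi>2\pi mt/3$. Finally, a
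magnetic condensate on a massive world sheet leads to mode-dependent gluing
matrices \cite{Mattik}, which the amplitude above does not include. The
calculation of section 4 does not rely on this amplitude.

\end{document}
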